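\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title{Prime models of generic $K_{m,n}$-free incidence structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\tp}{tp}
\newcommand{\M}{\mathbb M}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
\noindent Conant and Kruckman introduced the theory $T_{m,n}$ of existentially closed $K_{m,n}$-free incidence structures and left open whether it has a prime model when $m,n\geq 2$. For $m=n=2$ the answer is positive, by the recent solution of the embedding problem for finite partial planes. We settle all the remaining cases: for every other pair $m,n\geq2$ there is no prime model. To this end we classify the finite incidence structures in which any $m$ points lie on exactly $n-1$ lines and any $n$ lines meet in exactly $m-1$ points. We also determine the isolated types and show that there are continuum many finitely generated models.
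\end{abstract}

\noindent\textbf{Keywords:} Incidence structures; Free completions; Finite embedding problem; Prime models

\section{Introduction}

An \textit{incidence structure} consists of a set of \textit{points}, a disjoint set of \textit{lines} and an incidence relation between them. Distinct lines may be incident with the same points, and dually. Substructures are induced, and embeddings preserve both incidence and non-incidence. Let $m,n$ be positive integers. We denote by $K_{m,n}$ the structure with $m$ points and $n$ lines in which every point is on every line. An incidence structure will be called an \textit{$(m,n)$-plane} if
\begin{itemize}
\item any $m$ distinct points lie on exactly $n-1$ common lines, and
\item any $n$ distinct lines have exactly $m-1$ common points.
\end{itemize}
Such a structure is $K_{m,n}$-free, and interchanging its points and lines gives an $(n,m)$-plane. The $(2,2)$-planes are the projective planes, the degenerate ones included.

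Hall \cite{Hall} showed that every $K_{2,2}$-free structure, or \textit{partial plane}, embeds in a possibly infinite projective plane. Conant and Kruckman \cite{CK} extended his construction to all $m,n$. They proved that the existentially closed $K_{m,n}$-free structures are $(m,n)$-planes and are exactly the models of a complete first-order theory $T_{m,n}$. For $m,n\geq2$ these theories are combinatorial examples of $\mathrm{NSOP}_1$ theories which are not simple.

A model of a complete theory is \textit{prime} if it embeds elementarily in every model. A complete countable theory $T$ has a prime model if and only if, for every $k$, the isolated types are dense in the space $S_k(T)$ of complete $k$-types over the empty set, see \cite[Section 4.2]{Marker}. Whether $T_{m,n}$ has a prime model is left open in \cite[Section 3]{CK}, where it is described as a seemingly hard combinatorial problem. To our knowledge, only the following two cases have been decided.
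\begin{itemize}
\item[$(i)$] If $m=1$ or $n=1$, then $T_{m,n}$ is $\aleph_0$-categorical \cite[Remark 3.1]{CK}, so it has a prime model.
\item[$(ii)$] If $m=n=2$, the problem is equivalent to the question of Erd\H os, Evans and Welsh whether every finite partial plane embeds in a finite projective plane \cite[Section 3]{CK}. That question was recently answered positively in \cite{EEW}, by means of semifield planes of even order.
\end{itemize}

We prove that these are the only cases with a positive answer.

\begin{theorem}\label{main}
Let $m,n\geq1$. The theory $T_{m,n}$ has a prime model if and only if $m=1$, or $n=1$, or $m=n=2$.
\end{theorem}

The new part of Theorem \ref{main} is the ``only if'' direction. Its proof is elementary and starts from a classification of the finite $(m,n)$-planes. We say that an incidence structure is
\begin{itemize}
\item \textit{small} if it has fewer than $m$ points and fewer than $n$ lines;
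\item a \textit{cone} if there are a set $P_0$ of $m-1$ points and a set $L_0$ of $n-1$ lines such that a point $p$ is on a line $\ell$ exactly when $p\in P_0$ or $\ell\in L_0$;
\item a \textit{simplex} if it has $m+n-1$ points $p_i$ and $m+n-1$ lines $\ell_j$, with $p_i$ on $\ell_j$ exactly when $i\neq j$.
\end{itemize}
All of these are $(m,n)$-planes.

\begin{theorem}\label{finite}
Let $m,n\geq2$ and $(m,n)\neq(2,2)$. Every finite $(m,n)$-plane is small, a cone or a simplex.
\end{theorem}

This leads to a description of the type spaces. A type is said to \textit{generate a model} if the algebraic closure of a realization is a model of $T_{m,n}$.

\begin{theorem}\label{types}
Let $m,n\geq2$, $(m,n)\neq(2,2)$ and $k\geq1$.
\begin{itemize}
\item[$(i)$] A type in $S_k(T_{m,n})$ is isolated if and only if the algebraic closure of a realization is finite.
\item[$(ii)$] There are only finitely many isolated $k$-types. The set $N_k$ of non-isolated $k$-types is clopen, and it is either empty or a Cantor set. It is nonempty for $k\geq3(m+n-1)$.
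\item[$(iii)$] The types which generate a model form a dense $G_\delta$ subset of $N_k$. In particular, $T_{m,n}$ has $2^{\aleph_0}$ pairwise non-isomorphic models each of which is the algebraic closure of a finite set.
\end{itemize}
\end{theorem}

\noindent\textbf{Outline.} Section \ref{sec:prel} deals with closures and free completions, and states the facts on $T_{m,n}$ that we take from \cite{CK}. Theorem \ref{finite} is proved in Section \ref{sec:finite}, first for $(m,n)=(3,2)$ and then by induction. In Section \ref{sec:gen} we show that a finite set with infinite closure can be made to generate any prescribed finite configuration. Section \ref{sec:types} contains the proofs of Theorems \ref{types} and \ref{main}.

\section{Preliminary Results}\label{sec:prel}

From now on $m,n\geq2$, and a \textit{plane} is an $(m,n)$-plane. A line \textit{misses} a point if the two are not incident. A point is \textit{universal} if it lies on all lines, and a line is \textit{universal} if it contains all points.

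A subset $X$ of an incidence structure $B$ is \textit{closed} if it contains every line of $B$ through $m$ points of $X$ and every point of $B$ on $n$ lines of $X$. The \textit{closure} $\cl X_B$ is the least closed subset containing $X$, and $X$ \textit{generates} $B$ if $\cl X_B=B$. The following properties are immediate.
\begin{itemize}
\item If $X\subseteq B\subseteq B'$, then $\cl X_B\subseteq\cl X_{B'}$.
\item If $X$ is finite, then $\cl X_B$ is the union of the sets $\cl X_D$ over all finite $D$ with $X\subseteq D\subseteq B$.
\item A closed subset of a plane is a plane, and a plane is closed in every $K_{m,n}$-free structure containing it.
\end{itemize}

\begin{lemma}\label{universal}
Let $C$ be a plane, finite or infinite, which is neither small nor a cone. Then $C$ has at least $m$ points, at least $n$ lines, and no universal point or line.
\end{lemma}

\begin{proof}
If $C$ has fewer than $m$ points, then it has at least $n$ lines. Any $n$ of them have $m-1$ common points, so there are exactly $m-1$ points, all universal, and $C$ is a cone. Hence $C$ has at least $m$ points and, dually, at least $n$ lines.

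By duality it remains to exclude a universal point $x$. For an $m$-set $\sigma$ of points, let $L(\sigma)$ be the set of the $n-1$ lines through $\sigma$. If $x\notin\sigma$ and $p\in\sigma$, then
\begin{equation}\label{exchange}
L(\sigma)=L\bigl((\sigma\setminus\{p\})\cup\{x\}\bigr),
\end{equation}
since the left-hand side is contained in the right-hand side and both have the same size.

It follows that $L(\sigma)$ does not depend on $\sigma$. This is trivial if $C$ has exactly $m$ points. Otherwise, \eqref{exchange} shows that two $m$-sets avoiding $x$ and differing in one point have the same lines, so all $m$-sets avoiding $x$ do. Moreover, every $m$-set containing $x$ occurs on the right-hand side of \eqref{exchange}.

Thus there is a set $L_0$ of $n-1$ universal lines. The second axiom, applied to $L_0\cup\{\ell\}$, shows that each line $\ell\notin L_0$ has exactly $m-1$ points. Applied to two such lines and $n-2$ lines of $L_0$, it shows that they all have the same set $P_0$ of points. So $C$ is a cone, a contradiction.
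\end{proof}

In a cone, $X\cup P_0\cup L_0$ is closed for every subset $X$. Therefore
\begin{equation}\label{conebound}
\text{a cone generated by $k$ elements has at most $k+m+n-2$ elements.}
\end{equation}

Let $B$ be $K_{m,n}$-free. A set of $m$ points is \textit{deficient} in $B$ if it lies on at most $n-2$ common lines of $B$. A set of $n$ lines is \textit{deficient} in $B$ if it has at most $m-2$ common points in $B$.

We use a slight variant of the free completion of \cite{Hall} and \cite[Proposition 2.3]{CK}. Given a finite $K_{m,n}$-free structure $D$, put $F_0=D$ and obtain $F_{s+1}$ from $F_s$ as follows.
\begin{itemize}
\item For every deficient $m$-set $\sigma$ of points, lying on $d$ common lines of $F_s$, add $n-1-d$ new lines incident exactly with the points of $\sigma$.
\item For every deficient $n$-set $\tau$ of lines, having $d$ common points in $F_s$, add $m-1-d$ new points incident exactly with the lines of $\tau$.
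\end{itemize}
A copy of $K_{m,n}$ in $F_{s+1}$ containing a new line would have the corresponding $\sigma$ as its set of points, but $\sigma$ lies on only $n-1$ lines. The dual argument applies to new points. Hence each $F_s$ is finite and $K_{m,n}$-free, and $F(D)=\bigcup_sF_s$ is a plane.

The elements of $D$ have \textit{level} $0$, and those of $F_s\setminus F_{s-1}$ have \textit{level} $s$. For an element of level $s\geq1$, the elements of $F_s$ incident with it are its \textit{parents}. They all lie in $F_{s-1}$. A line has exactly $m$ parents and a point has exactly $n$.

\begin{lemma}\label{levels}
If $X\subseteq D$, then $\cl X_{F(D)}\cap F_s=\cl X_{F_s}$ for every $s\geq0$.
\end{lemma}

\begin{proof}
Put $C_s=\cl X_{F_s}$. Let $C'$ consist of $C_s$ and of the elements of level $s+1$ all of whose parents lie in $C_s$. We claim that $C'$ is closed in $F_{s+1}$.

Let $\ell\in F_{s+1}$ be a line through $m$ points of $C'$. If $\ell$ has level $s+1$, these points are its parents, so $\ell\in C'$. If $\ell\in F_s$, then either the $m$ points all lie in $C_s$, or $\ell$ is a parent of one of them which lies in $C'\setminus C_s$. In both cases $\ell\in C_s$. The argument for points is dual, and the claim follows.

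Hence $C_{s+1}\cap F_s=C_s$ for all $s$. Since $\cl X_{F(D)}=\bigcup_sC_s$, this proves the lemma.
\end{proof}

We now turn to the logical background. Let $\M$ be an $\aleph_1$-saturated model of $T_{m,n}$. Results of \cite{CK} are numbered as in the arXiv version.

\begin{result}[{\cite[Theorem 2.8, Corollaries 2.10 and 2.15, Proposition 2.14]{CK}}]\label{CK}
The theory $T_{m,n}$ is complete and model complete. Its models are the existentially closed $K_{m,n}$-free structures, and they are planes. The algebraic closure of a finite tuple $\bar a$ in $\M$ is $\cl{\bar a}_\M$. Two finite tuples $\bar a,\bar b$ have the same type if and only if some isomorphism $\cl{\bar a}_\M\to\cl{\bar b}_\M$ maps $\bar a$ to $\bar b$.
\end{result}

In particular, every countable $K_{m,n}$-free structure embeds in $\M$. For a finite $K_{m,n}$-free structure $D$ and a $k$-tuple $\bar a$ in $D$, put
$$
[D,\bar a]=\{\tp(f(\bar a)) : f\colon D\to\M \text{ is an embedding}\}\subseteq S_k(T_{m,n}).
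$$
This set is nonempty, and it is clopen because it is defined by an existential formula. By model completeness, every formula is equivalent to an existential one. So, for $\bar a$ in $\M$, the sets $[D,\bar a]$ with $D$ a finite substructure of $\M$ containing $\bar a$ form a basis of neighbourhoods of $\tp(\bar a)$. They decrease as $D$ grows.

\begin{lemma}\label{isolated}
If $\cl{\bar a}_\M$ is finite, then $\tp(\bar a)$ is isolated.
\end{lemma}

\begin{proof}
Put $D=\cl{\bar a}_\M$. For any embedding $f\colon D\to\M$, the image $f(D)$ is a plane generated by $f(\bar a)$, so it equals $\cl{f(\bar a)}_\M$. By Result \ref{CK}, we get $[D,\bar a]=\{\tp(\bar a)\}$.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{sec:finite}

Let $C$ be a finite $(m,n)$-plane which is neither small nor a cone, with $v$ points and $b$ lines. By Lemma \ref{universal}, we have $v\geq m$ and $b\geq n$, and no element is universal. We prove that $C$ is a simplex by induction on $m+n\geq5$. By duality we may assume $m\geq3$.

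For a point $x$, let $C_x$ be the substructure formed by the points other than $x$ and the lines through $x$. It is an $(m-1,n)$-plane with at least $m-1$ points. It has no universal line, since such a line would be universal in $C$.

\subsection{Case \texorpdfstring{$(m,n)=(3,2)$}{(m,n)=(3,2)}}

We compare the non-uniform Fisher inequality \cite{Majumdar} for $C$ with the de Bruijn--Erd\H os inequality \cite{dBE} for $C_x$. This is the classical way of excluding nontrivial symmetric $3$-designs, and it does not need constant line size.

Every line has at least two points. If a line had exactly two, they would lie on all other lines and be universal. Hence every line $\ell$ has $k_\ell\geq3$ points. The Gram matrix of the incidence vectors of the lines in $\mathbb R^v$ is
$$
2J+\mathrm{diag}(k_\ell-2),
$$
where $J$ is the all-one matrix. It is positive definite, so $b\leq v$.

In $C_x$, any two points lie on exactly one line and no line is universal. So each point $p$ of $C_x$ lies on $r_p\geq2$ lines of $C_x$. The Gram matrix of the incidence vectors of these $v-1$ points is $J+\mathrm{diag}(r_p-1)$, which is again positive definite. Thus at least $v-1$ lines pass through $x$.

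Since $x$ is not universal, it follows that $b=v$ and that exactly one line misses $x$. This holds for all $x$, and every line misses at least one point. Therefore non-incidence is a perfect matching between points and lines. Two lines then have $v-2$ common points, so $v=4$ and $C$ is a simplex.

\subsection{Case \texorpdfstring{$m+n\geq6$}{m+n at least 6}}

For every point $x$, the $(m-1,n)$-plane $C_x$ is not small. It is not a cone, because a cone has a universal line. By induction it is a simplex. Hence $v=m+n-1$, each line through $x$ misses exactly one point, and each point $y\neq x$ is missed by exactly one line through $x$.

Every line of $C$ has at least $m-1$ points, so it belongs to some $C_x$ and misses exactly one point. Given a point $y$, choose $x\neq y$. All lines missing $y$ pass through $x$, so there is exactly one such line. Thus $C$ is a simplex, and Theorem \ref{finite} is proved. \qed

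\medskip
By Theorem \ref{finite} and \eqref{conebound}, if $(m,n)\neq(2,2)$, then a finite plane generated by $k$ elements has at most
\begin{equation}\label{beta}
\beta_k:=k+2(m+n)
\end{equation}
elements. We also see that the embedding theorem of \cite{EEW} has no analogue for these parameters.

\begin{cor}\label{noembedding}
Let $(m,n)\neq(2,2)$, and let $R$ be the disjoint union of three copies of $K_{m,n-1}$. Then $R$ is $K_{m,n}$-free and embeds in no finite plane, even if non-incidence is not required to be preserved.
\end{cor}

\begin{proof}
Each point of $R$ is on only $n-1$ lines, so $R$ is $K_{m,n}$-free. A plane containing $R$ is not small. It is not a cone, since all $m$-sets of points of a cone lie on the same $n-1$ lines. Finally, $R$ has $3(m+n-1)$ elements, while a simplex has $2(m+n-1)$.
\end{proof}

\section{Generating a prescribed configuration}\label{sec:gen}

Throughout this section $m\geq3$ and $n\geq2$. We fix a finite $K_{m,n}$-free structure $D$, with free completion $F(D)=\bigcup_sF_s$, and a subset $X\subseteq D$ such that
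$$
C:=\cl X_{F(D)}\quad\text{is infinite.}
$$

We will use the sunflower lemma of Erd\H os and Rado \cite{ER}: given $n$ and $h\geq2$, every sufficiently large family of distinct $n$-sets contains $h$ sets whose pairwise intersections are all equal to one set $S$.

\begin{lemma}\label{fresh}
For every $h\geq1$ there are an integer $t\geq1$, a point $w\in C\cap F_t$ and distinct points $z_1,\ldots,z_h\in C$ of level $t$ with the following properties.
\begin{itemize}
\item[$(a)$] No line of $F_t$ contains two of the $z_i$.
\item[$(b)$] A line of $F_t$ through some $z_i$ does not belong to $D$ and contains no point of $D\setminus\{w\}$.
\end{itemize}
\end{lemma}

\begin{proof}
The plane $C$ is infinite and finitely generated, so it is neither small nor, by \eqref{conebound}, a cone. Hence Lemma \ref{universal} applies to it. Moreover, $C$ has infinitely many points, because each line of $C\setminus X$ contains $m$ points of $C$ and each $m$-set of points lies on only $n-1$ lines.

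Choose $m$ points of $C$. The $n-1$ lines through them belong to $C$, and for each of these lines we choose a point of $C$ that it misses. All these points together form a finite set $O\subseteq C$ which is contained in no line of $F(D)$. Dually, there is a finite set $O^*\subseteq C$ of at least $n$ lines with no common point.

Take $s\geq1$ such that $O\cup O^*\subseteq F_s$ and $C$ contains a point $x$ of level $s$. There are arbitrarily large such $s$, and the number $v_s$ of points in $C\cap F_s$ tends to infinity with $s$. Below, \textit{many} refers to a number which tends to infinity with $s$.

\medskip
\noindent\textbf{Step 1:} \textit{many lines of level $s+1$.} Let $\ell_1,\ldots,\ell_n$ be the parents of $x$. They have only $m-1$ common points, so one of them, say $\ell_1$, misses at least $(v_s-m+1)/n$ points of $C\cap F_s$. Choose $u\in O$ missed by $\ell_2$. Since $m\geq3$, we can choose an $(m-1)$-set $U$ of points of $C\cap F_s$ containing $x$ and $u$.

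Let $p\notin U$ be a point of $C\cap F_s$ missed by $\ell_1$. A line of $F_s$ through $U\cup\{p\}$ is a parent of $x$ different from $\ell_1$ and $\ell_2$. So $U\cup\{p\}$ is deficient in $F_s$, and it is the set of parents of a line $y_p\in C$ of level $s+1$. There are many such $p$.

\medskip
\noindent\textbf{Step 2:} \textit{many points of level $s+2$.} Choose $\lambda,\lambda'\in O^*$ such that $\lambda$ misses $x$ and $\lambda'$ misses $u$.

Suppose that $n\geq3$ or $\lambda=\lambda'$. Take an $(n-1)$-set $\Lambda\subseteq O^*$ containing $\lambda$ and $\lambda'$. For every $p$, the common points of $\Lambda\cup\{y_p\}$ in $F_{s+1}$ lie in $(U\cup\{p\})\setminus\{x,u\}$. Hence $\Lambda\cup\{y_p\}$ is deficient in $F_{s+1}$.

Suppose instead that $n=2$ and $\lambda\neq\lambda'$. These two lines have $m-1$ common points, so all but at most $m-1$ of the points $p$ are missed by one of them. That line then misses two parents of $y_p$, and forms with $y_p$ a deficient pair in $F_{s+1}$.

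In both cases $C\cap F_{s+1}$ contains many distinct $n$-sets of lines which are deficient in $F_{s+1}$. Therefore $C$ has many points of level $s+2$ with pairwise distinct sets of parents.

\medskip
\noindent\textbf{Step 3:} \textit{lines of level $s+3$ meeting in one point.} Fix $s$ so large that, by the sunflower lemma, there are $hn(m-1)$ points as in Step 2 whose sets of parents pairwise intersect in the same set $S$. Then $|S|\leq n-1$. If $S\neq\emptyset$, choose $w\in O$ missed by some line of $S$. If $S=\emptyset$, choose any $w\in O$.

Split the $hn(m-1)$ points into groups of size $m-1$ and add $w$ to each group. This gives $m$-sets $\sigma_1,\ldots,\sigma_{hn}$ which pairwise meet in $\{w\}$. Since $m-1\geq2$, a line of $F_{s+2}$ through $\sigma_j$ belongs to $S$, and it also contains $w$. There are at most $n-2$ such lines. So $\sigma_j$ is deficient in $F_{s+2}$, and it is the set of parents of a line $e_j\in C$ of level $s+3$.

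\medskip
\noindent\textbf{Step 4:} \textit{the points $z_i$.} Split the lines $e_j$ into $h$ groups of size $n$. The only common point of a group in $F_{s+3}$ is $w$. As $1\leq m-2$, each group is deficient in $F_{s+3}$, and it is the set of parents of a point $z_i\in C$ of level $t:=s+4$.

The lines of $F_t$ through $z_i$ are those of the $i$-th group, and the groups are disjoint. This gives $(a)$. Each $e_j$ lies outside $D$, and its points in $D$ belong to $\sigma_j\cap D\subseteq\{w\}$. This gives $(b)$.
\end{proof}

\begin{prop}\label{absorb}
There is a finite $K_{m,n}$-free structure $D'\supseteq D$ such that $D\subseteq\cl X_{D'}$.
\end{prop}

\begin{proof}
Apply Lemma \ref{fresh} with $h=m^2n|D|$. We obtain $D'$ from $F_t$ by adding the following elements, using each $z_i$ at most once in total.
\begin{itemize}
\item For every point $d\in D\setminus\{w\}$, add $n$ lines, each incident with $d$ and with $m$ of the $z_i$.
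\item For every line $\ell\in D$, add $mn$ lines, each incident with $m$ of the $z_i$. Split them into $m$ groups of size $n$. For each group add a point incident with $\ell$ and with the lines of that group.
\end{itemize}

We claim that no added element lies in a copy of $K_{2,2}$. Consider two points of an added line $y$. One of them is some $z_i$, and $y$ is the only added line through $z_i$. The other is some $z_j$, or a point of $D\setminus\{w\}$, or an added point, whose only line in $F_t$ belongs to $D$. By $(a)$ and $(b)$, in none of these cases does a line of $F_t$ contain both points. So $y$ lies in no $K_{2,2}$. A copy of $K_{2,2}$ containing an added point would contain an added line, and the claim follows.

Every element of $K_{m,n}$ lies in a $K_{2,2}$, so a copy of $K_{m,n}$ in $D'$ would be contained in $F_t$. Hence $D'$ is $K_{m,n}$-free.

By Lemma \ref{levels}, the points $w,z_1,\ldots,z_h$ belong to $\cl X_{F_t}\subseteq\cl X_{D'}$. Thus $\cl X_{D'}$ contains all added lines. It then contains all added points and all points of $D\setminus\{w\}$, each of which is on $n$ added lines. Finally it contains all lines of $D$, each of which has $m$ added points.
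\end{proof}

\section{Isolated types and prime models}\label{sec:types}

As in \cite[Section 3]{CK}, we rule out isolation by comparing a free completion with a non-free one. To tell them apart we use Hall's observation \cite{Hall} that a free completion creates no new configuration in which all elements have large degree.

\begin{proof}[Proof of Theorem \ref{types}]
By duality we may assume $m\geq3$.

\medskip
$(i)$ One implication is Lemma \ref{isolated}. For the other, let $\bar a$ be a $k$-tuple in $\M$ with infinite closure, and let $V$ be a neighbourhood of $\tp(\bar a)$. Choose a finite $D_0\subseteq\M$ containing $\bar a$, so large that
\begin{equation}\label{D0}
[D_0,\bar a]\subseteq V\qquad\text{and}\qquad|\cl{\bar a}_{D_0}|>\beta_k.
\end{equation}
By \eqref{beta}, the closure of $\bar a$ is infinite in every plane containing $D_0$. So Proposition \ref{absorb} applies to every finite $K_{m,n}$-free $D\supseteq D_0$, with $X$ the set of entries of $\bar a$.

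Let $\Pi$ be a finite projective plane of order greater than $\max\{m,n,|D_0|\}$. Since $\Pi$ is $K_{2,2}$-free, the disjoint union $D$ of $D_0$ and $\Pi$ is $K_{m,n}$-free. Embed in $\M$ the structure $D'$ given by Proposition \ref{absorb}. The image $\bar a'$ of $\bar a$ has its type in $V$, and $\cl{\bar a'}_\M$ contains a copy of $\Pi$.

Next embed $F(D_0)$ in $\M$. The image $\bar a''$ of $\bar a$ also has its type in $V$, and $\cl{\bar a''}_\M$ is contained in the image of the plane $F(D_0)$. But $F(D_0)$ contains no copy of $\Pi$. Indeed, such a copy is too large to lie in $D_0$, so an element of maximal level in it would be incident with at most $\max\{m,n\}$ of its elements.

By Result \ref{CK}, the tuples $\bar a'$ and $\bar a''$ have different types. Thus $V$ has at least two elements, and $\tp(\bar a)$ is not isolated.

\medskip
$(ii)$ By $(i)$, \eqref{beta} and Result \ref{CK}, an isolated $k$-type is determined by a structure with at most $\beta_k$ elements together with a $k$-tuple in it. Hence there are finitely many isolated $k$-types, and they form a clopen set.

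Its complement $N_k$ is clopen, so it has no isolated points. It is also compact, metrizable and totally disconnected, and is therefore empty or a Cantor set. If $k\geq3(m+n-1)$, take a $k$-tuple whose entries include a copy in $\M$ of the structure $R$ of Corollary \ref{noembedding}. Its closure is infinite, so $N_k\neq\emptyset$.

\medskip
$(iii)$ Models of $T_{m,n}$ are infinite, so the types generating a model lie in $N_k$. To prove density, take $\bar a$, $V$ and $D_0$ as in \eqref{D0}. We build a chain $D_0\subseteq D_1\subseteq\cdots$ of finite $K_{m,n}$-free structures. At stage $j$ we consider one existential sentence $\varphi_j$ with parameters in $D_j$. By the usual dovetailing, we arrange that every existential sentence with parameters in the union is considered at some stage.

If $\varphi_j$ holds in some $K_{m,n}$-free extension of $D_j$, let $E_j$ be a finite such extension. Otherwise put $E_j=D_j$. By Proposition \ref{absorb}, choose $D_{j+1}\supseteq E_j$ with $E_j\subseteq\cl{\bar a}_{D_{j+1}}$.

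The union $M=\bigcup_jD_j$ is $K_{m,n}$-free, existentially closed and generated by $\bar a$. So it is a model of $T_{m,n}$. Embedding $M$ in $\M$, we obtain a type in $V$ which generates a model.

To see that the set is $G_\delta$, call a \textit{step} the operation of adding to a set all lines through $m$ of its points and all points on $n$ of its lines. Let $\theta_s(\bar x,y)$ be a formula saying that $y$ is obtained from $\bar x$ in at most $s$ steps. For any tuple $\bar b$, the sets defined by $\theta_s(\bar b,y)$ are finite, and their union is $\cl{\bar b}_\M$. By model completeness, this union is a model if and only if it is an elementary substructure of $\M$. By the Tarski--Vaught test, this happens if and only if, for every $s$ and every formula $\psi(y,\bar z)$, there is $t$ such that $\bar b$ satisfies
$$
\forall\bar z\,\Bigl(\bigl(\textstyle\bigwedge_i\theta_s(\bar x,z_i)\wedge\exists y\,\psi(y,\bar z)\bigr)\rightarrow\exists y\,\bigl(\theta_t(\bar x,y)\wedge\psi(y,\bar z)\bigr)\Bigr).
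$$
This is a countable conjunction of open conditions on $\tp(\bar b)$.

Finally, a dense $G_\delta$ subset of a Cantor set has $2^{\aleph_0}$ elements. A finitely generated model is countable and realizes only countably many types. Hence there are $2^{\aleph_0}$ isomorphism classes of such models.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $m,n\geq2$ and $(m,n)\neq(2,2)$, and put $k=3(m+n-1)$. By Theorem \ref{types}, the set $N_k$ is nonempty and open, and it contains no isolated type. So $T_{m,n}$ has no prime model.

The case $\min\{m,n\}=1$ follows from \cite[Remark 3.1]{CK}. For completeness we recall how the case $m=n=2$ follows from \cite[Theorem 1.2]{EEW}, by which every finite partial plane $D$ embeds in a finite projective plane. Embed that plane in $\M$. Then every tuple $\bar a$ in $D$ is mapped to a tuple with finite closure. By Lemma \ref{isolated}, each basic open set $[D,\bar a]$ contains an isolated type, so $T_{2,2}$ has a prime model.
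\end{proof}

A model is \textit{minimal} if it has no proper elementary substructure. A theory without a prime model may still have minimal ones, and our construction gives no control over the submodels of the models in Theorem \ref{types}$(iii)$. We leave the following open.

\begin{question}
\textnormal{Let $m,n\geq2$ and $(m,n)\neq(2,2)$. Does $T_{m,n}$ have a minimal model?}
\end{question}

\end{document}
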